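\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}

\newcommand{\ox}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\bell}{|\Phi\rangle\langle\Phi|}

\begin{document}

\title{Robust rigidity of teleportation in networks of agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a quantitative converse to the theorem that teleportation is bisimilar to a direct quantum channel. Consider any network that transfers a qubit with entanglement infidelity $\eps$, using a single two-bit message from the sending to the receiving side. The number of agents and the size of the shared state are arbitrary. We show that such a network is indistinguishable, up to $O(\eps^{1/2})$, from teleportation in a shared random frame, even in contexts that read and overwrite the message. Moreover, up to local isometries, its state and operations are within $O(\eps^{1/4})$ of those of teleportation in a classical frame, of which each side holds an approximate copy. The constants are absolute, and both exponents are optimal. The second result also applies to superdense coding. This answers two questions of Nayak and Yuen, on the rigidity of teleportation and on the robustness of their rigidity theorem for superdense coding.
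\end{abstract}

\section{Introduction}

Teleportation~\cite{BBC93} is the standard test case for formal models of distributed quantum computation. Danos, D'Hondt, Kashefi and Panangaden~\cite{DDKP05} expressed it as a network of agents running measurement patterns. They proved that this network is bisimilar to a direct quantum channel, also when the qubit is entangled with a larger system. Similar equivalences are available in quantum process calculi~\cite{GN05,FDY12}, whose treatment of contexts has since been refined considerably~\cite{CGLT26}.

However, such a theorem concerns one given network. One would like to know \emph{all} networks that can replace a quantum channel at the same cost in communication. Since no implementation is perfect, one would also like to know those that can \emph{almost} replace it. Could a large entangled state allow a network to transfer a qubit almost perfectly, with two bits, in a way that does not resemble teleportation?

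For perfect protocols much is known. Werner~\cite{Wer01} classified the schemes whose shared state has minimal dimension. Verdon~\cite{Ver22} removed the restriction on dimensions, obtaining a classification in terms of bi-isometries and quantum bijections. Closest to our work is the theorem of Nayak and Yuen~\cite{NY23} that superdense coding~\cite{BW92} is \emph{rigid}: every perfect protocol for sending two bits with one qubit is locally equivalent to the standard one, in a basis selected by shared randomness. They ask whether their theorem has a robust version, and whether teleportation is rigid as well (questions 1 and 3 of their list). Chitambar and Leditzky~\cite{CL23} have shown that the two tasks are quantitatively dual, so the case of zero error is essentially contained in these works. Dense coding has also been used to certify entanglement~\cite{MNG21}. To our knowledge, though, no rigidity theorem for either task tolerates errors when the shared state is arbitrary. Compactness does not supply one, because the dimension is unbounded.

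We prove such a theorem and determine its exponents. In Sec.~\ref{networks} we define two-bit networks, together with contexts that control the message. We then show that a network with error $\eps$ contains almost commuting observables that describe an orthogonal frame of $\R^3$, and that either side can measure this frame. The main results are in Sec.~\ref{main}. The behavior of the network in every context is within $O(\eps^{1/2})$ of teleportation in a random frame (Theorem~\ref{behavior}), and its operations are within $O(\eps^{1/4})$ of teleportation controlled by the measured frames (Theorem~\ref{structure}). Neither exponent can be improved (Prop.~\ref{optimal}). The second is smaller because the frame may be stored in a large spin, whose direction is subject to the uncertainty principle. We conclude in Sec.~\ref{conclusion}.

We assume only standard facts about quantum operations. Sums of squares and swap isometries are borrowed from self-testing, for which we refer to Refs.~\cite{MYS12,SB20}.

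\section{Two-bit networks}\label{networks}

A network in the sense of Ref.~\cite{DDKP05} is a finite set of agents together with a shared quantum state, its preparation. Each agent runs a finite sequence of local quantum operations and of classical or quantum rendez-vous events. We allow arbitrary local operations on finite-dimensional systems, and consider the following class.

\begin{defin}\label{twobit}
A network is a \emph{two-bit network} if its agents can be divided into a sending group, which is given one input qubit, and a receiving group, which produces one output qubit, such that the only communication from the first group to the second is one classical message $m\in\{0,1,2,3\}$. All other systems are eventually discarded.
\end{defin}

Notice that the preparation may be any mixed state. Communication within each group is unrestricted, and so is communication from the receiving to the sending group. We call the two groups Alice and Bob.

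Some notation is needed. The indices $a,b,c,j,k,l$ range over $\{1,2,3\}$, while $m,m',\alpha,\beta,\mu,\nu$ range over $\{0,1,2,3\}$. We write $\tau_0=I$ and $\tau=(\tau_1,\tau_2,\tau_3)$ for the Pauli matrices, and $[abc]$ for the antisymmetric symbol. The signs $\chi_\alpha(m)$ are defined by $\tau_m\tau_\alpha\tau_m=\chi_\alpha(m)\tau_\alpha$. They are the four characters of the Klein group, so $\chi_0=1$ and $\chi_k\chi_l=\chi_j$ for distinct $j,k,l$. The Bell state $\Phi=(|00\rangle+|11\rangle)/\sqrt2$ satisfies
\begin{equation}\label{bellfacts}
(\tau_\mu^T\ox I)\Phi=(I\ox\tau_\mu)\Phi,\qquad
\bell=\tfrac14\sum_\mu\tau_\mu\ox\tau_\mu^T=\tfrac14\sum_\mu\tau_\mu^T\ox\tau_\mu .
\end{equation}
All constants in $O(\cdot)$ are absolute. For vectors and operators, this notation refers to the norm.

Teleportation can be carried out with respect to any three orthogonal axes of the Bloch sphere.

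\begin{defin}\label{frame}
A \emph{frame} is a triple $f=(f^1,f^2,f^3)$ of real matrices $f^k=n_kn_k^T$, where $n_1,n_2,n_3$ is an orthonormal basis of $\R^3$. Put $\tau^f_0=I$ and $\tau^f_k=n_k\cdot\tau$. In \emph{teleportation in the frame $f$}, the preparation is $\Phi$, Alice measures the input and her half of $\Phi$ with the projections
\[
Q^f_m=(\tau^f_m\ox I)\bell(\tau^f_m\ox I),
\]
and Bob applies $\tau^f_m$ to his half. For a finitely supported distribution $\lambda$ on frames, $\TP_\lambda$ is the network in which both are given the same frame, drawn from $\lambda$, and teleport in that frame.
\end{defin}

The signs of the $n_k$ play no role. The coordinate frame gives the usual protocol, and every $\TP_\lambda$ implements the identity, by the usual calculation.

\subsection{Semantics}\label{semantics}

In Ref.~\cite{DDKP05} the message is internal to the network. We expose it. Let $\cL_{m,m'}$ be the trace-decreasing operation from input to output that results when Alice emits $m$ and Bob is handed $m'$. The ordinary semantics of the network is $\cL=\sum_m\cL_{m,m}$.

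\begin{defin}\label{context}
A \emph{context} prepares the input, possibly entangled with a memory of its own. It reads $m$, applies to its memory an instrument depending on $m$, and hands the outcome $m'$ to Bob. It then accepts or rejects by measuring the memory together with the output. The \emph{distance} $d(\cN,\cN')$ is the supremum, over contexts, of the difference between the acceptance probabilities with $\cN$ and with $\cN'$. The \emph{error} of $\cN$ is
\[
\eps=1-\langle\Phi|(\id\ox\cL)(\bell)|\Phi\rangle .
\]
\end{defin}

We have $\eps=0$ exactly when $\cL=\id$, that is, when the network is bisimilar to a direct quantum channel. In general, $\eps$ is at most the advantage with which $\cL$ can be told from $\id$. An acceptance probability has the form $\sum_{m,m'}\Tr[G_{m,m'}(\id\ox\cL_{m,m'})(\rho)]$ with $0\le G_{m,m'}\le I$, and therefore
\begin{equation}\label{diamond}
d(\cN,\cN')\le\sum_{m,m'}\|\cL_{m,m'}-\cL'_{m,m'}\|_\diamond .
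\end{equation}

We next remove the internal structure of the two groups.

\begin{prop}\label{normal}
Every two-bit network has a \emph{normal form} with the same operations $\cL_{m,m'}$. It consists of a unit vector $\psi\in\cH_A\ox\cH_B\ox\cH_E$, a projective measurement $(Q_m)$ on $\C^2\ox\cH_A$, and unitaries $U_m:\cH_B\to\C^2\ox\cH$. Alice sends the outcome of $(Q_m)$, Bob applies $U_{m'}$ and outputs the first factor, and $\cH_E$ is not touched.
\end{prop}
\begin{proof}
The events of the receiving group that do not causally follow the arrival of the message use no data from the sending group. We execute them first, and regard their results, including anything sent to Alice, as part of the preparation. The events of the sending group that causally precede the message then amount to a four-outcome measurement of the input and of Alice's share. Her other events affect neither the message nor the output. Bob's remaining events form a channel that depends on $m'$. Finally, we dilate the measurement and the four channels, include the ancillas in the preparation, and purify the latter with $\cH_E$.
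\end{proof}

Fix a normal form, and write $\ev{T}=\langle\psi|T|\psi\rangle$. Expand $Q_m=\sum_\mu\tau_\mu\ox Q_{m,\mu}$, and let $B_{m,\nu}=U_m^\dag(\tau_\nu\ox I)U_m$ be the Pauli observables of the output. Then
\begin{equation}\label{table}
\Tr\big(\tau_\nu\cL_{m,m'}(\tau_\mu)\big)=2\ev{Q_{m,\mu}B_{m',\nu}},
\qquad
1-\eps=\tfrac14\sum_{m,\mu}\ev{Q_{m,\mu}B_{m,\mu}} .
\end{equation}
It is convenient to take the Fourier transform over the message:
\begin{equation}\label{fourier}
A_{\alpha\mu}=\sum_m\chi_\alpha(m)Q_{m,\mu},\qquad
C_{\beta\nu}=\tfrac14\sum_m\chi_\beta(m)B_{m,\nu}.
\end{equation}
These operators are Hermitian, with $A_{0\mu}=\delta_{\mu0}I$ and $C_{\beta0}=\delta_{\beta0}I$.

As an example, take teleportation in the frame $f$, where $B^f_{m,\nu}=\tau^f_m\tau_\nu\tau^f_m$. Since $\tau_a=\sum_k(n_k)_a\tau_k^f$, we have $B^f_{m,a}=\sum_{k,b}\chi_k(m)f^k_{ab}\tau_b$. Together with Eq.~\eqref{bellfacts}, this gives
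\begin{equation}\label{ideal}
A^f_{ka}=\sum_bf^k_{ab}\tau_b^T,\qquad C^f_{ka}=\sum_bf^k_{ab}\tau_b,\qquad A^f_{k0}=C^f_{0a}=0 .
\end{equation}
Our goal is to recover this form in an arbitrary network.

\subsection{Matched observables}\label{matched}

From now on, $\eta=\sqrt\eps$. An operator $T$ on $\cH_A$ and an operator $T'$ on $\cH_B$, both of norm $O(1)$, are \emph{matched} if $T\psi=T'\psi+O(\eta)$. For two operators of Alice, we write $T_1\approx T_2$ if $T_1-T_2$ is matched with $0$.

Matching respects linear combinations and reverses products. Indeed, for matched pairs $(T_1,T_1')$ and $(T_2,T_2')$,
\[
T_1T_2\psi=T_2'T_1\psi+O(\eta)=T_2'T_1'\psi+O(\eta).
\]
In particular, a relation $\approx$ may be multiplied on either side by any operator that has a match. If $T_1$ and $T_1'$ are Hermitian, then $\ev{T_1T_2}$ and $\ev{T_2T_1}$ both equal $\ev{T_1'T_2}+O(\eta)$, so
\begin{equation}\label{trace}
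\ev{T_1T_2}=\ev{T_2T_1}+O(\eta).
\end{equation}
We apply these rules a fixed number of times, so the constants remain absolute.

\begin{prop}\label{relations}
The pairs $(A_{ka},C_{ka})$, $(A_{k0},0)$ and $(0,C_{0a})$ are matched. Moreover,
\begin{equation}\label{rel}
\sum_aA_{ka}A_{la}\approx\delta_{kl}I,\qquad
A_{ka}A_{kb}\approx A_{kb}A_{ka},\qquad
A_{ka}A_{lb}\approx-A_{lb}A_{ka}\quad(k\ne l).
\end{equation}
\end{prop}
\begin{proof}
Put $S_k=\sum_m\chi_k(m)Q_m=\sum_\mu\tau_\mu\ox A_{k\mu}$. Since $(Q_m)$ is projective, $S_k^2=I$, and $S_kS_l=S_j$ for distinct $j,k,l$. The coefficient of $\tau_0$ in $S_k^2$ gives $\sum_\mu A_{k\mu}^2=I$. By Parseval's identity, $\sum_\beta C_{\beta a}^2=\frac14\sum_mB_{m,a}^2=I$. All these operators are therefore contractions. Eq.~\eqref{table} becomes $\sum_{k,a}\ev{A_{ka}C_{ka}}=3-4\eps$, and so
\[
\sum_{k,a}\|(A_{ka}-C_{ka})\psi\|^2+\sum_k\|A_{k0}\psi\|^2+\sum_a\|C_{0a}\psi\|^2
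=3+3-2(3-4\eps)=8\eps .
\]
This proves the first statement. In particular, any product with a factor $A_{k0}$ or $C_{0a}$ may be dropped in what follows.

The coefficient of $\tau_0$ in $S_kS_l$ gives the first relation of Eq.~\eqref{rel}. The coefficients of the $\tau_c$ in $S_k^2=I$ give the second. For distinct $j,k,l$, the coefficients of the $\tau_c$ in $S_kS_l=S_j$ give
\begin{equation}\label{alice}
A_{ka}A_{lb}-A_{kb}A_{la}\approx-i\sum_c[abc]A_{jc}.
\end{equation}
On Bob's side we have $B_{m,a}B_{m,b}=\delta_{ab}I+i\sum_c[abc]B_{m,c}$. The Fourier coefficient of this identity at $j$ reads
\[
C_{0a}C_{jb}+C_{ja}C_{0b}+C_{ka}C_{lb}+C_{la}C_{kb}=i\sum_c[abc]C_{jc}.
\]
Passing to the matching operators, which reverses products, we obtain
\begin{equation}\label{bob}
A_{lb}A_{ka}+A_{kb}A_{la}\approx i\sum_c[abc]A_{jc}.
\end{equation}
The sum of Eqs.~\eqref{alice} and~\eqref{bob} is the third relation.
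\end{proof}

With equality in place of $\approx$, these relations describe an orthogonal matrix twisted by signs. Such twisting is known from the relation between $SO(3)$ and the quantum permutation group on four points~\cite{BB07}. The signs cancel in products of two entries from the same row, and these products carry the frame.

Since $(B_{0,a})$ is an exact triple of Pauli observables, we identify $\cH_B$ with $\C^2\ox\cH$ so that $B_{0,a}=\tau_a\ox I$, and call this qubit $B_0$. Define $s_0=I$ and
\begin{gather*}
s_b=\sum_lA_{lb},\qquad
X^k_{ab}=\tfrac12(A_{ka}A_{kb}+A_{kb}A_{ka}),\\
Y^k_{ab}=\tfrac18\sum_\mu B_{0,\mu}(C_{ka}C_{kb}+C_{kb}C_{ka})B_{0,\mu}.
\end{gather*}
The $X^k_{ab}$ and $Y^k_{ab}$ are Hermitian contractions, symmetric in $a,b$. The average over $\mu$ makes $Y^k_{ab}$ act on $\cH$ alone. For a triple $z$ of symmetric matrices, we call
\begin{equation}\label{polys}
\sum_cz^k_{ac}z^l_{cb}-\delta_{kl}z^k_{ab}\qquad\text{and}\qquad\sum_az^k_{aa}-1
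\end{equation}
the \emph{frame polynomials}. Their real zeros are exactly the frames.

\begin{prop}\label{central}
The pairs $(s_b,B_{0,b})$ and $(X^k_{ab},Y^k_{ab})$ are matched. The commutator of any two $X$'s, or of any two $Y$'s, maps $\psi$ to $O(\eta)$. So do $g(X)$ and $g(Y)$, for every frame polynomial $g$. Finally,
\begin{equation}\label{factor}
A_{ka}\psi=\sum_bB_{0,b}Y^k_{ab}\psi+O(\eta).
\end{equation}
\end{prop}
\begin{proof}
The first pair is matched because $B_{0,b}=\sum_\beta C_{\beta b}$. It follows that $s_\mu^2\approx I$. By Eq.~\eqref{rel}, $X^k_{ab}\approx A_{ka}A_{kb}$, and this product commutes up to $\approx$ with every $A_{lc}$. Hence it commutes up to $\approx$ with the $s_\mu$ and with all the $X$'s. Thus $Y^k_{ab}$ is matched with $\frac14\sum_\mu s_\mu X^k_{ab}s_\mu\approx X^k_{ab}$. Using Eq.~\eqref{rel} again,
\begin{gather*}
\sum_cX^k_{ac}X^l_{cb}\approx A_{ka}\Big(\sum_cA_{kc}A_{lc}\Big)A_{lb}\approx\delta_{kl}X^k_{ab},
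\qquad \sum_aX^k_{aa}\approx I,\\
\sum_bX^k_{ab}s_b\approx A_{ka}\sum_l\Big(\sum_bA_{kb}A_{lb}\Big)\approx A_{ka}.
\end{gather*}
The statements about the $Y$'s, and Eq.~\eqref{factor}, follow by matching.
\end{proof}

\subsection{Measuring the frame}\label{measuring}

The frame observables commute only approximately, and only on $\psi$. We measure them simultaneously with Gaussian pointers, an idea that goes back to Arthurs and Kelly~\cite{AK65}. For commutators that are small in operator norm, joint measurements are discussed in Ref.~\cite{Has09}. In our setting, it is the matching observables on the other side that control the disturbance.

\begin{prop}\label{pointer}
Let $X_1,\dots,X_n$ and $Y_1,\dots,Y_n$ be Hermitian contractions on two different tensor factors of a finite-dimensional space, and let $\psi$ be a unit vector. Suppose that $\|(X_p-Y_p)\psi\|\le\zeta$ and $\|[X_p,X_q]\psi\|\le\zeta$ for all $p,q$. Then there is a POVM $(E_w)$ on the factor of the $X$'s, with finitely many outcomes $w\in\R^n$, such that for every $p$
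\[
\sum_w\ev{E_w\ox(Y_p-w_p)^2}\le(3n+2)^2\zeta .
\]
\end{prop}
\begin{proof}
If $\zeta\ge1$, take the single outcome $w=0$. If $\zeta=0$, the equation $X_p\psi=Y_p\psi$ shows that $X_p$ preserves the support of the reduced state on its factor. The $X_p$ commute on this support, and their joint spectral measurement there, extended arbitrarily, has the required property.

Suppose that $0<\zeta<1$. Put $D_p=X_p-Y_p$, and for $t\in\R^n$ write $t\cdot X=\sum_pt_pX_p$ and $|t|=\sum_p|t_p|$. Since $t\cdot X$ commutes with $t\cdot Y$, every vector $v$ satisfies
\[
\|e^{-it\cdot X}v-e^{-it\cdot Y}v\|=\|e^{-it\cdot D}v-v\|\le\|(t\cdot D)v\| .
\]
For $v=\psi$ the right-hand side is at most $|t|\zeta$. For $v=X_p\psi$ it is at most $2|t|\zeta$, because $D_qX_p=[X_q,X_p]+X_pD_q$. As $X_p$ commutes with $e^{-it\cdot Y}$, it follows that $\|[X_p,e^{-it\cdot X}]\psi\|\le3|t|\zeta$. Hence
\begin{equation}\label{kick}
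\|D_pe^{-it\cdot X}\psi\|\le\zeta+3|t|\zeta .
\end{equation}

Let $\phi$ be the square root of the density of $n$ independent centered Gaussians of variance $1/\zeta$. Then $\|\partial_p\phi\|=\sqrt\zeta/2$ and $\|\,|t|\phi\|\le n/\sqrt\zeta$ in $L^2(\R^n)$. Define an isometry on the factor of the $X$'s by $(Jv)(t)=\phi(t)e^{-it\cdot X}v$. The pointers $y_p=i\partial_p$ are commuting self-adjoint operators on $L^2(\R^n)$. Differentiating the exponential gives
\[
\big((y_p-Y_p)J\psi\big)(t)=i(\partial_p\phi)(t)\,e^{-it\cdot X}\psi
+\phi(t)\int_0^1e^{-i(1-u)t\cdot X}D_p\,e^{-iut\cdot X}\psi\,du .
\]
By Eq.~\eqref{kick}, this has norm at most $\sqrt\zeta/2+\zeta+3n\sqrt\zeta\le(3n+\frac32)\sqrt\zeta$.

Let $w_p$ be obtained from $y_p$ by clipping it to $[-1,1]$ and rounding to the nearest multiple of $\sqrt\zeta$. The operator $Y_p$ commutes with $y_p$ and has spectrum in $[-1,1]$. Clipping therefore does not increase the above norm, and rounding adds at most $\sqrt\zeta/2$. Take $E_w=J^\dag\Pi_wJ$, where $\Pi_w$ is the joint spectral projection for the outcome $w$.
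\end{proof}

The outcome $w$ need not be a frame, and rounding it directly could introduce a bias of order $\sqrt\eta$. We round instead the conditional expectation of the other side's observables. This makes the bias of order $\eta$.

\begin{prop}\label{readframe}
There is a POVM $(E_f)$ on $\cH_A$, indexed by finitely many frames, such that
\begin{equation}\label{readeq}
\sum_f\ev{E_f\ox(Y^k_{ab}-f^k_{ab})^2}=O(\eta),\qquad
\sum_f\ev{E_f}f^k_{ab}=\ev{Y^k_{ab}}+O(\eta).
\end{equation}
There is likewise a POVM $(E'_f)$ on $\cH$, for which the same holds with $X$ in place of $Y$.
\end{prop}
\begin{proof}
We first need an elementary estimate. Let $z$ be a triple of real symmetric matrices with entries in $[-1,1]$, and suppose that all frame polynomials are at most $r$ in absolute value at $z$. We claim that $z$ is within $O(r)$ of a frame. We may assume that $r$ is small. From $(z^k)^2=z^k+O(r)$, each eigenvalue of $z^k$ is within $O(r)$ of $0$ or $1$. By the trace condition, exactly one is near $1$. Thus $z^k=v_kv_k^T+O(r)$ for a unit vector $v_k$. For $k\ne l$, the condition $z^kz^l=O(r)$ gives $v_k\cdot v_l=O(r)$. Orthonormalization moves each $v_k$ by $O(r)$, which proves the claim.

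By Prop.~\ref{central}, we can apply Prop.~\ref{pointer} to the $18$ pairs $(X^k_{ab},Y^k_{ab})$ with $a\le b$, which we renumber as $(X_p,Y_p)$, taking $\zeta=O(\eta)$. Let $\rho_w$ be Bob's state given the outcome $w$, and let $\mathbb E$ denote the average over $w$. Put
\[
z_p(w)=\Tr(\rho_wY_p),\qquad \mathrm{var}(w)=\sum_p\Tr\big(\rho_w(Y_p-z_p(w))^2\big).
\]
Then $\mathbb E\,z_p=\ev{Y_p}$ exactly. Since the mean minimizes the mean square deviation, $\mathbb E\,\mathrm{var}=O(\eta)$. By Cauchy--Schwarz, $|\Tr(\rho_wY_pY_q)-z_pz_q|\le\mathrm{var}(w)$. A frame polynomial $g$ has degree at most two, so
\[
\mathbb E\,|g(z)|\le\sum_w|\ev{E_w\ox g(Y)}|+O(\mathbb E\,\mathrm{var})
\le\|g(Y)\psi\|+O(\eta)=O(\eta),
\]
where the second inequality is Cauchy--Schwarz together with $\sum_wE_w=I$.

Let $f(w)$ be a frame nearest to $z(w)$. By the claim, $\mathbb E\,\|f-z\|=O(\eta)$, which gives the second equation of~\eqref{readeq}. Since $\|f-z\|$ is bounded, we also have $\mathbb E\,\|f-z\|^2=O(\eta)$. Adding $\mathbb E\,\mathrm{var}$ gives the first equation. It remains to merge outcomes with the same frame. Prop.~\ref{central} provides the same hypotheses with $X$ and $Y$ exchanged, so the same proof yields $(E'_f)$.
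\end{proof}

\section{Teleportation vs.\ arbitrary two-bit networks}\label{main}

In this section we compare an arbitrary two-bit network with teleportation, first from the outside and then from the inside. We then show that both comparisons are sharp, and derive some consequences.

\begin{thm}\label{behavior}
For every two-bit network $\cN$ with error $\eps$, there is a finitely supported distribution $\lambda$ on frames such that
\[
d(\cN,\TP_\lambda)=O(\eps^{1/2}).
\]
In particular, $\cN$ is bisimilar to a direct quantum channel if and only if no context distinguishes it from some $\TP_\lambda$.
\end{thm}
\begin{proof}
Take $\lambda(f)=\ev{E_f}$ from Prop.~\ref{readframe}. By Eqs.~\eqref{diamond}, \eqref{table} and~\eqref{fourier}, it suffices to show that the numbers $\ev{A_{\alpha\mu}C_{\beta\nu}}$ for the two networks agree up to $O(\eta)$. For $\TP_\lambda$, Eq.~\eqref{ideal} gives
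\[
\ev{A_{00}C_{00}}=1,\qquad \ev{A_{ka}C_{kb}}=\sum_f\lambda(f)f^k_{ab},
\]
and all other entries are zero.

Now consider $\cN$. We have $\ev{A_{00}C_{00}}=1$. Entries containing $A_{0a}$ or $C_{l0}$ vanish, and entries containing $A_{k0}$ or $C_{0b}$ are $O(\eta)$. By matching, each remaining entry is within $O(\eta)$ of some $\ev{A_{ka}}$ or $\ev{A_{ka}A_{lb}}$. For $l\ne k$, Eq.~\eqref{rel} gives $A_{ka}\approx-\sum_bA_{lb}A_{ka}A_{lb}$. Using Eq.~\eqref{trace} and $\sum_bA_{lb}^2\approx I$, we find $\ev{A_{ka}}=-\ev{A_{ka}}+O(\eta)$. In the same way, $\ev{A_{ka}A_{lb}}=-\ev{A_{ka}A_{lb}}+O(\eta)$. Both quantities are therefore $O(\eta)$. Finally, by Props.~\ref{central} and~\ref{readframe},
\[
\ev{A_{ka}A_{kb}}=\ev{Y^k_{ab}}+O(\eta)=\sum_f\lambda(f)f^k_{ab}+O(\eta).
\]
For the last statement, note that a network at distance zero from $\TP_\lambda$ has the same error as $\TP_\lambda$, namely zero.
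\end{proof}

Thus, up to $O(\eps^{1/2})$, the message is uniform and independent of the input. The only effect of overwriting it is a Pauli error in a random frame, whose distribution the context cannot influence.

To describe the inside of the network we need one more notion. A \emph{frame register} $F$ on a space $\cK$ is a projective measurement $(\Pi_f)$ indexed by finitely many frames. We write $F^k_{ab}=\sum_ff^k_{ab}\Pi_f$ and $Q^F_m=\sum_fQ^f_m\ox\Pi_f$, and similarly $B^F_{m,a}$, $A^F_{ka}$ and $C^F_{ka}$. These are the operations of an agent who reads a frame from the register and teleports in that frame.

\begin{thm}\label{structure}
Consider a normal form with error $\eps$. There are finite-dimensional spaces $\cK_A,\cK_B$ with frame registers $F,F'$, isometries $V_A:\cH_A\to\C^2\ox\cK_A$ and $V_B:\cH_B\to\C^2\ox\cK_B$, and a unit vector $\xi\in\cK_A\ox\cK_B\ox\cH_E$, with the following properties. Writing $V=V_A\ox V_B$, for all indices and all unit vectors $v\in\C^2$,
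\begin{align}
V\psi&=\Phi\ox\xi+O(\eps^{1/2}),\label{sa}\\
VQ_m(v\ox\psi)&=Q^F_m(v\ox\Phi\ox\xi)+O(\eps^{1/4}),\label{sb}\\
VB_{m,a}\psi&=B^{F'}_{m,a}(\Phi\ox\xi)+O(\eps^{1/4}),\label{sc}\\
F^k_{ab}\,\xi&=F'^{\,k}_{ab}\,\xi+O(\eps^{1/4}).\label{sd}
\end{align}
\end{thm}
\begin{proof}
We first extract the Bell pair. Let $u_\mu$ be the sign of $s_\mu$, where the sign of $0$ is $1$. For real $x$ and $y=\pm1$ we have $|\mathrm{sign}(x)-y|\le2|x-y|$. Since $s_\mu$ commutes with $B_{0,\mu}$, it follows that the unitary $u_\mu$ is matched with $B_{0,\mu}$. Give Alice two new qubits $A_0,A_1$, and define
\[
Wx=\tfrac12\sum_\mu\big((\tau_\mu^T\ox I)\Phi\big)_{A_0A_1}\ox u_\mu x\qquad(x\in\cH_A).
\]
This is an isometry, because the four Bell states are orthonormal. Replacing $u_\mu\psi$ by $B_{0,\mu}\psi$ and using Eq.~\eqref{bellfacts}, we get
\begin{equation}\label{swap}
W\psi=2\bell_{A_0B_0}(\Phi_{A_0A_1}\ox\psi)+O(\eta)=\Phi_{A_0B_0}\ox\tilde\psi+O(\eta),
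\end{equation}
where $\tilde\psi$ is $\psi$ with the qubit $B_0$ renamed $A_1$.

Next we record the frames. Using Prop.~\ref{readframe}, define isometries $M=\sum_f|f\rangle\ox E_f^{1/2}$ on $\cH_A$ and $M'=\sum_f|f\rangle\ox(E_f')^{1/2}$ on $\cH$. Let $F$ and $F'$ be the two new registers. Put $V_A=MW$, $V_B=I_{B_0}\ox M'$ and $\xi=MM'\tilde\psi$. Neither $M$ nor $M'$ acts on $A_0$ or $B_0$, so Eq.~\eqref{sa} follows from Eq.~\eqref{swap}.

None of the $X$'s, $Y$'s and POVM elements acts on the renamed qubit, so their properties on $\psi$ hold on $\tilde\psi$ too. The first equation of~\eqref{readeq} says that $(F^k_{ab}-Y^k_{ab})M\tilde\psi=O(\sqrt\eta)$, and its analogue for Bob says that $(F'^{\,k}_{ab}-X^k_{ab})M'\tilde\psi=O(\sqrt\eta)$. Therefore
\begin{equation}\label{copies}
F^k_{ab}\xi=MM'Y^k_{ab}\tilde\psi+O(\sqrt\eta),\qquad
F'^{\,k}_{ab}\xi=MM'X^k_{ab}\tilde\psi+O(\sqrt\eta).
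\end{equation}
Since $X^k_{ab}$ and $Y^k_{ab}$ are matched, Eq.~\eqref{sd} follows.

Finally, $W$ commutes with Bob's operators. By Eqs.~\eqref{factor}, \eqref{swap} and~\eqref{copies},
\[
VA_{ka}\psi=\sum_b(I\ox\tau_b)\Phi\ox MM'Y^k_{ab}\tilde\psi+O(\eta)
=\sum_b(I\ox\tau_b)\Phi\ox F^k_{ab}\xi+O(\sqrt\eta).
\]
The last sum equals $A^F_{ka}(\Phi\ox\xi)$ by Eqs.~\eqref{bellfacts} and~\eqref{ideal}. By Eq.~\eqref{sd}, it is also $C^{F'}_{ka}(\Phi\ox\xi)+O(\sqrt\eta)$. Since $A_{ka}$ and $C_{ka}$ are matched, both act on $\psi$ as their ideal versions do, up to $O(\sqrt\eta)$. The same is true of $A_{k0}$ and $C_{0a}$, by Prop.~\ref{relations}, and of $A_{00}$, by Eq.~\eqref{sa}. Inverting the transform~\eqref{fourier} gives Eqs.~\eqref{sb} and~\eqref{sc}.
\end{proof}

Note that these estimates describe a complete run. By Eqs.~\eqref{sa} and~\eqref{sc}, $V_BB_{m',a}\psi=B^{F'}_{m',a}V_B\psi+O(\eps^{1/4})$. Applying $V_AQ_m$ to both sides and using Eq.~\eqref{sb}, we obtain
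\[
VQ_mB_{m',a}(v\ox\psi)=Q^F_mB^{F'}_{m',a}(v\ox\Phi\ox\xi)+O(\eps^{1/4}).
\]
By linearity, the input may also be entangled with a context.

The two frames in Theorem~\ref{structure} are equal when $\eps=0$, and close otherwise. At some cost in the exponent we can make them equal in all cases, so that the network is compared with a perfect protocol.

\begin{corollary}\label{exact}
If the errors in Eqs.~\eqref{sa}--\eqref{sc} are relaxed to $O(\eps^{1/12})$, one can arrange that measuring $F$ and $F'$ on $\xi$ gives the same frame with certainty.
\end{corollary}
\begin{proof}
We may assume that $\eps$ is positive and small. Partition $\R^{18}$ by a uniformly shifted grid of cubes of side $r=\eps^{1/12}$. The grid separates two points with probability at most their $\ell_1$ distance divided by $r$. By Eq.~\eqref{sd}, there is thus a shift for which the two measured frames lie in different cubes with probability $O(\eps^{1/4}/r)=O(r^2)$. Choose one frame in each cube that contains any, and let each side use the representative of its cube in place of its own frame. By Eq.~\eqref{ideal}, this changes the ideal operators by $O(r)$. Projecting $\xi$ onto the event that the representatives agree, and normalizing, changes it by $O(r)$.
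\end{proof}

We now show that the exponents in the two theorems are the right ones. The second example uses spin matrices, a standard source of almost commuting observables~\cite{HL10}.

\begin{prop}\label{optimal}
\begin{enumerate}
\item There are two-bit networks with arbitrarily small error $\eps>0$ whose distance from every $\TP_\lambda$ is at least $\sqrt{\eps/2}$. For the same networks, the error in Eq.~\eqref{sa} is at least $\sqrt{\eps/2}$ for all $V_A,V_B,\xi$.
\item There are a constant $c>0$ and normal forms with arbitrarily small error $\eps>0$ such that, for all $V_A,V_B,\xi,F$, the error in Eq.~\eqref{sb} is at least $c\,\eps^{1/4}$ for some $m$ and $v$.
\end{enumerate}
\end{prop}
\begin{proof}
For the first part, run the usual protocol with the preparation $\sqrt{(1+\theta)/2}\,|00\rangle+\sqrt{(1-\theta)/2}\,|11\rangle$, where $0<\theta<1$. Its error is $\eps=(1-\sqrt{1-\theta^2})/2\le\theta^2/2$. On input $|0\rangle$, the event $\chi_3(m)=1$ has probability $(1+\theta)/2$, whereas for $\TP_\lambda$ it has probability $1/2$. Also, Bob's reduced state in $V\psi$ has an eigenvalue $(1+\theta)/2$, whereas in $\Phi\ox\xi$ all its eigenvalues are at most $1/2$. Both distances are therefore at least $\theta/2\ge\sqrt{\eps/2}$.

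For the second part, take a large spin $\ell$, and put $h=1/(\ell+\frac12)$. Let $N_1,N_2,N_3$ be the spin matrices multiplied by $h$. They are contractions with $[N_a,N_b]=ih\sum_c[abc]N_c$ and $\sum_aN_a^2=1-h^2/4$. Consequently
\[
R=\sum_a\tau_a\ox N_a+h/2
\]
is Hermitian and satisfies $R^2=I$. The preparation is $\psi=\Phi\ox\omega$, where $\omega$ is the singlet of two such spins, so that $(N_a^A+N_a^B)\omega=0$. Alice applies $R$ to the input and her spin, the qubit is teleported as usual, and Bob applies $R$ to the output and his spin. In normal form, $Q_m$ is the usual Bell projection conjugated by $R^A$.

The effect on the qubit and the spins is $R^BR^A$. For every state $x$ of the qubit and a reference, $(R^A+R^B)(x\ox\omega)=h\,x\ox\omega$. Hence $R^BR^A(x\ox\omega)=(hR^B-I)(x\ox\omega)$, and the overlap of this vector with $x\ox\omega$ is $h^2/2-1$. Taking $x=\Phi$ shows that $\eps\le h^2$.

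The $N_a$ commute up to $O(h)$ in operator norm, so $R\tau_kR=\sum_a\tau_a\ox(2N_kN_a-\delta_{ka})+O(h)$. Since $S_k=R^A(\tau_k\ox\tau_k^T)R^A$, it follows that
\[
A_{kk}\psi=G_k\psi+O(h),\qquad\text{where}\quad G_k=\tau_k\ox\big(2(N^B_k)^2-I\big)
\]
acts on Bob's half of $\Phi$ and on his spin.

Suppose that Eq.~\eqref{sb} holds with error at most $\gamma$ for all $m$ and $v$. Summing over $m$ gives $V\psi=\Phi\ox\xi+O(\gamma)$. Taking Pauli and Fourier coefficients then gives $VA_{kk}\psi=A^F_{kk}V\psi+O(\gamma)$. We may remove the isometry $V_B$ from both sides. With $\psi'=V_A\psi$, we obtain $(G_k-A^F_{kk})\psi'=O(\gamma+h)$. Multiply this by $G_k+A^F_{kk}$. The two operators commute, and $(A^F_{kk})^2=F^k_{kk}$ by Eq.~\eqref{ideal}. Writing $P(x)=(2x^2-1)^2$, we find that
\[
\Delta_k\psi'=O(\gamma+h),\qquad\text{where}\quad\Delta_k=P(N^B_k)-F^k_{kk}.
\]

The operators $F^k_{kk}$ commute with each other and with Bob's spin. By the Leibniz rule,
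\[
[\Delta_1,\Delta_2]=[P(N_1^B),P(N_2^B)]=ihZ+O(h^2),\qquad Z=P'(N^B_1)P'(N^B_2)N^B_3 .
\]
Since $[\Delta_k,Z]=O(h)$, we also have $\Delta_kZ\psi'=O(\gamma+h)$. Therefore
\[
ih\|Z\psi'\|^2+O(h^2)=\langle\Delta_1Z\psi'|\Delta_2\psi'\rangle-\langle\Delta_2Z\psi'|\Delta_1\psi'\rangle=O\big((\gamma+h)^2\big).
\]
Bob's spin is maximally mixed in $\psi'$, so $\|Z\psi'\|^2$ is the normalized trace of $Z^\dag Z$. As $\ell\to\infty$, every limit point of the normalized traces of polynomials in the $N_a$ is a normalized, rotation-invariant linear functional on polynomials on the unit sphere. It is thus the average over the sphere. Hence $\|Z\psi'\|^2$ tends to the average of $(P'(x_1)P'(x_2)x_3)^2$, which is positive.

We conclude that $h=O((\gamma+h)^2)$. For large $\ell$ this gives $\gamma\ge c\sqrt h\ge c\,\eps^{1/4}$. Finally $\eps>0$, since otherwise Theorem~\ref{structure} would allow $\gamma=0$.
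\end{proof}

The same theorem governs superdense coding, through the duality of Refs.~\cite{Wer01,CL23}. In a general protocol for that task, Bob encodes $m$ by applying a unitary $U_m$ to his share and sending one qubit. Alice decodes by measuring this qubit and her share with $(Q_m)$. After dilation and purification, every finite-dimensional protocol has this form, and its data are exactly those of a normal form.

\begin{corollary}\label{dense}
Suppose that a protocol for sending two bits with one qubit succeeds with average probability $1-\eps$. Then its state, decoding measurement and encoded observables $B_{m,a}$ satisfy the conclusions of Theorem~\ref{structure} and Corollary~\ref{exact}. The exponents in Eqs.~\eqref{sa} and~\eqref{sb} are optimal.
\end{corollary}
\begin{proof}
The success probability is $\frac14\sum_m\ev{U_m^\dag Q_mU_m}=\frac14\sum_{m,\mu}\ev{Q_{m,\mu}B_{m,\mu}}$. By Eq.~\eqref{table}, the corresponding two-bit network has error $\eps$. The correspondence goes both ways, so Prop.~\ref{optimal} applies as well.
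\end{proof}

Here the ideal protocol is that of Bennett and Wiesner, with encoding operators $\tau^f_m$. The observables $B_{m,a}$ determine $U_m$ up to a unitary on the systems that the sender keeps, a freedom that is also present in Ref.~\cite{NY23}. Corollary~\ref{dense} is thus a robust version of Theorem~1.1 of that paper, stated with local isometries.

We end by examining the restriction on communication. It is enough that the message contains about two bits \emph{on average}.

\begin{prop}\label{entropy}
Allow the message in Def.~\ref{twobit} to range over any finite alphabet of at least four letters. Suppose that the error is $\eps$, and that on a maximally mixed input the message has entropy at most $2+\kappa$ bits, where $\kappa\ge0$. Replace every message other than the four likeliest by one of these four. This alters the message with probability $O(\eps+\kappa)$ on every input, and yields a two-bit network with error $O(\eps+\kappa)$.
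\end{prop}
\begin{proof}
In this proof $m$ and $m'$ range over the given alphabet. Let $J_{m,m'}=(\id\ox\cL_{m,m'})(\bell)$ and $p_m=\Tr J_{m,m}$. Without the message Bob learns nothing about the input, so $\sum_mJ_{m,m'}=\frac I2\ox\rho_{m'}$ for some state $\rho_{m'}$. Hence $\langle\Phi|J_{m,m}|\Phi\rangle\le\min(p_m,\frac14)$, and $\sum_m\max(p_m-\frac14,0)\le\eps$.

Now consider the inequality $\sum_mp_m\log_2(1/(4p_m))\le\kappa$. A term with $p_m>\frac14$ is at least $-6(p_m-\frac14)$, and all other terms are nonnegative. Outside the four likeliest messages we have $p_m\le\frac15$. Their total probability $r$ therefore satisfies $r\log_2\frac54\le\kappa+6\eps$. The replacement increases the error by at most $r$. It occurs with probability at most $2r$ on any input, because every qubit state is bounded by twice the maximally mixed state.
\end{proof}

On the other hand, the two bits must form a single message. Suppose that they are sent separately, and that Bob may reply in between. Let Bob echo the first bit of the usual protocol. Let Alice send the true second bit if the echo is correct, and $0$ otherwise. This network has error zero. Yet a context that flips the first bit sees a constant second bit, which never happens with $\TP_\lambda$.

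\section{Conclusion}\label{conclusion}

We have shown that, among networks using one two-bit message, teleportation is the only way to implement a direct quantum channel, up to a shared choice of frame, and that this statement is stable. A network with error $\eps$ behaves like teleportation up to $O(\eps^{1/2})$ in contexts that control the message. It contains a Bell pair up to $O(\eps^{1/2})$, and performs the operations of teleportation up to $O(\eps^{1/4})$. These bounds are optimal in the exponent and do not depend on the number of agents or on the preparation. The structural bounds hold for superdense coding as well.

Several questions remain. We have not optimized the constants. For exactly equal frames, Corollary~\ref{exact} and Prop.~\ref{optimal} place the best exponent between $1/12$ and $1/4$, and we do not know its value. Our argument is also specific to qubits. In higher dimensions there are inequivalent perfect protocols~\cite{Wer01}, and some use the additional entanglement for more than shared randomness~\cite{FKN23}. Whether every almost perfect protocol is close to a perfect one in those dimensions is not addressed here.

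\end{document}
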